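\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{The number of matroids and the Johnson bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m_n$ be the number of matroids on $n$ elements, let $a_n$ be the largest size of a binary constant weight code of length $n$ and distance $4$, and let $h_n=\binom{n}{\lfloor n/2\rfloor}/(\lceil n/2\rceil+1)$ be the Johnson bound on $a_n$. Bansal, Pendavingh and van der Pol proved that $\log m_n\le(1+o(1))h_n$.

We prove that $\log m_n\le \frac35h_n+\frac25a_n+O(2^{(1-\delta)n})$ for an absolute constant $\delta>0$. So their $o(1)$ can be taken exponentially small, and their bound is asymptotically tight if and only if the Johnson bound is. We deduce that $m_n<2^{h_n}$ for all large $n$ such that $\lceil n/2\rceil+1$ is not prime. The proof rests on a very short approximate description of the nearly perfect stable sets of the Johnson graph.
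\end{abstract}

\maketitle

\section{Introduction}

Matroids capture what linear dependence of vectors has in common with cycles in graphs. A matroid on a finite set $E$ is given by a nonempty collection of subsets, its \emph{bases}, such that for any bases $B,B'$ and any $x\in B\setminus B'$, some $y\in B'\setminus B$ makes $B-x+y$ a basis. All bases have the same size $r$, the \emph{rank}, and the other $r$-subsets of $E$ are the \emph{non-bases}. We study the number $m_n$ of matroids on $E=[n]$. All logarithms written $\log$ are binary.

Lower bounds on $m_n$ come from the \emph{Johnson graph} $J(n,r)$. Its vertices are the $r$-subsets of $[n]$, two being adjacent when they share $r-1$ elements. For $0<r<n$, each stable set of $J(n,r)$ is the set of non-bases of a matroid \cite{PW}, and these matroids are called \emph{sparse paving}. Let $a_n$ be the largest size of a stable set in any of the graphs $J(n,r)$. In coding theory this is the number $\max_r A(n,4,r)$. Counting the subsets of one stable set, as Knuth \cite{Knuth} did, gives $\log m_n\ge a_n$. By results of Graham and Sloane \cite{GS} and of Johnson \cite{Johnson},
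\begin{equation}\label{eq:codes}
\frac1n\binom{n}{\lfloor n/2\rfloor}\le a_n\le h_n:=\frac{1}{\lceil n/2\rceil+1}\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
For even $n$, $h_n$ is a Catalan number. The two sides of \eqref{eq:codes} differ by a factor of about $2$.

From above, Piff \cite{Piff} showed that $\log\log m_n\le n-\log n+\log\log n+O(1)$. Bansal, Pendavingh and van der Pol \cite{BPP} improved this to
\begin{equation}\label{eq:bpp}
\log\log m_n\le n-\tfrac32\log n+\tfrac12\log\tfrac2\pi+1+o(1).
\end{equation}
More precisely, their argument gives
\begin{equation}\label{eq:bpp2}
\log m_n\le h_n\left(1+O\left(\frac{\log^2n}{n}\right)\right);
\end{equation}
see also \cite[Section 2]{PP2}. We know of no better published bound. It is conjectured that almost all matroids are sparse paving \cite{MNWW}, and Pendavingh and van der Pol \cite{PP1} proved that the logarithms of the two counts are asymptotically equal.

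The bound \eqref{eq:bpp2} raises two questions. The first is whether $m_n$ can really be much larger than $2^{h_n}$. The second, brought up in \cite[Section 7.1]{BPP}, is whether a better upper bound on $a_n$ would lead to a better upper bound on $m_n$.

\subsection{Our results}

Our main theorem answers both questions.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that
$$\log m_n\le \tfrac35h_n+\tfrac25a_n+O\big(2^{(1-\delta)n}\big).$$
\end{theorem}

Since $a_n\le h_n$ and $a_n\le\log m_n$, we obtain the following.

\begin{corollary}\label{cor:main}
We have $\log m_n\le h_n\big(1+2^{-\Omega(n)}\big)$, and
$$\tfrac25(h_n-a_n)-O\big(2^{(1-\delta)n}\big)\le h_n-\log m_n\le h_n-a_n.$$
\end{corollary}

Thus the relative error in \eqref{eq:bpp2} becomes exponentially small, and for large $n$ the $o(1)$ in \eqref{eq:bpp} can be replaced by $-2/n$. Moreover, $\log m_n\sim h_n$ if and only if $a_n\sim h_n$. Any constant factor improvement of the Johnson bound, however it is proved, gives one for $\log m_n$.

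The error term is small enough to let divisibility play a role. Recall that a \emph{Steiner system} $S(r-1,r,n)$ is a collection of $r$-subsets of $[n]$ such that each $(r-1)$-subset lies in exactly one of them.

\begin{theorem}\label{thm:prime}
Let $n$ be sufficiently large and $r=\lfloor n/2\rfloor$.
\begin{enumerate}
\item If $\lceil n/2\rceil+1$ is not prime, then $m_n<2^{h_n}$.
\item If a Steiner system $S(r-1,r,n)$ exists, then $\log m_n\ge h_n+2^{n/2}/n^5$.
\end{enumerate}
\end{theorem}

By the second part, one cannot remove the exception for primes, or take $\delta>1/2$ in Theorem~\ref{thm:main}, without proving that these Steiner systems fail to exist for all large $n$. As far as we know, that problem is open.

We do not determine the asymptotics of $\log m_n$. The unconditional gain over \eqref{eq:bpp2} lies below the leading term, and by Corollary~\ref{cor:main} a gain in the leading term is equivalent to a gain in the upper bound of \eqref{eq:codes}.

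\subsection{Our techniques}

The proof in \cite{BPP} describes a matroid by a list of selected non-bases, found by the procedure of Kleitman and Winston \cite{KW}, together with a subset of a \emph{container} of at most $h_n$ vertices. The error in \eqref{eq:bpp2} is the length of the list. We make this length proportional to the amount by which the container falls short of a Steiner system. There are two steps.

\subsubsection{Describing nearly perfect stable sets:}
Put $h_{n,r}:=\binom nr/(n-r+1)$, which is the size of a Steiner system $S(r-1,r,n)$. In Section~\ref{s:packings} we prove that few stable sets come close to this size, if we identify those that almost coincide.

\begin{theorem}\label{thm:packings}
Let $0<\delta\le1/160$, let $n$ be sufficiently large, and let $2n/5\le r\le n/2$ and $w\ge2^{(1-\delta)n}$. The stable sets of $J(n,r)$ of size at least $h_{n,r}-w$ can be divided into at most $2^{1000\delta w}$ classes, so that $|P\setminus P'|\le20w$ for any $P,P'$ in the same class.
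\end{theorem}

We cut the graph into layers according to the size of the intersection with a random subset of $[n]$. If $P$ is nearly perfect, then almost every vertex outside $P$ has many neighbors in $P$ in the layer below its own, while a vertex of $P$ has none. So each layer of $P$ nearly determines the next, and only the corrections need to be recorded. This is reminiscent of the greedy construction of lexicographic codes \cite{CS}.

\subsubsection{Shortening a description of matroids:}
Suppose that we have some description of a family of nearly $2^{h_n}$ matroids. Then most of its containers must include a nearly perfect stable set. Using an approximation of this set from Theorem~\ref{thm:packings} as a guide, we describe half of the matroids again, with a list of half the length. Iterating this proves Theorem~\ref{thm:main} in Section~\ref{s:bound}.

This step uses the local covers of \cite{BPP}, and the idea from \cite{PP1} that the neighborhood of a non-basis can be recovered from partial information. Refining a coarse approximation into a fine one follows the pattern of Sapozhenko's container method, for which see \cite{Park}.

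\section{Preliminaries}

\subsection{Matroids}
We follow the terminology of Oxley \cite{Oxley}. For a vertex $X$ of $J(n,r)$ we write $N(X)$ for its set of neighbors, and $N(T):=\bigcup_{X\in T}N(X)$.

Let $X$ be a non-basis of a matroid $M$ of rank $r$. The \emph{pattern} of $M$ at $X$ is
$$\{(x,y)\in X\times(E\setminus X)\mid X-x+y\text{ is a basis}\}.$$
If $r_M(X)\le r-2$, the pattern is empty. If $r_M(X)=r-1$, then $X$ contains a unique circuit $C$ and is disjoint from a unique cocircuit $D$, and the pattern is $C\times D$.

We use two published results.

\begin{lemma}[{\cite[Section 6.1]{BPP}}]\label{lem:cover}
For each non-basis $X$ of $M$ there is a set of at most two flats such that every non-basis $Y\in N(X)$ has $|Y\cap F|>r_M(F)$ for one of these flats $F$.
\end{lemma}

No basis satisfies such an inequality. So if $T$ is a set of non-bases, then $T$ and a set of at most $2|T|$ pairs $(F,r_M(F))$ determine the non-bases in $N(T)$.

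\begin{theorem}[\cite{PP2}]\label{thm:girth}
There is a $\gamma>0$ such that all but $o(m_n)$ matroids on $[n]$ have no circuit of size less than $\gamma\log n$.
\end{theorem}

Call a matroid \emph{typical} if all of its circuits and cocircuits have at least $10$ elements. By Theorem~\ref{thm:girth} and duality, almost all matroids are typical. In a typical matroid, a short circuit accounts for many non-bases.

\begin{lemma}\label{lem:short}
Let $M$ be typical of rank $r$, and let $C$ be a circuit of size $r-t$, where $t\ge1$. Then $C$ lies in at least $\binom{t+9}{9}$ sets of size $r$ and rank $r-1$.
\end{lemma}

\begin{proof}
We claim that a matroid of rank $t$ whose cocircuits all have size at least $g$ has at least $\binom{t+g-1}{g-1}$ bases. This is clear if $t=0$ or $g=1$. Otherwise take an element that is not a loop. It is not a coloop either. Deleting it gives a matroid with parameters $(t,g-1)$, and contracting it gives one with parameters $(t-1,g)$. The claim follows by induction.

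Now choose $e$ outside the closure of $C$. Then $M/(C+e)$ has rank $t$, and its cocircuits are cocircuits of $M$. For each of its bases $B$, the set $C\cup B$ has size $r$ and rank $r-1$.
\end{proof}

\subsection{Bounds on binomial coefficients}
For real $0<s\le m$, the number of subsets of size at most $s$ in a set of size at most $m$ is at most
\begin{equation}\label{eq:binom}
(em/s)^s.
\end{equation}
We also use the Chernoff bound: a binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

\subsection{The Johnson graph}
Let $1\le r\le n/2$, let $V$ be the vertex set of $J:=J(n,r)$, and put $h:=h_{n,r}$. The \emph{faces} of a vertex are its $r$ subsets of size $r-1$. Two distinct vertices share one face if they are adjacent, and none otherwise.

Let $P$ be a stable set. An $(r-1)$-set is \emph{uncovered} if it is not a face of a member of $P$. Since $\binom n{r-1}=rh$, exactly $r(h-|P|)$ sets are uncovered, and so $|P|\le h$. We have
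\begin{equation}\label{eq:mono}
\frac{h_{n,r-1}}{h_{n,r}}=\frac{r}{n-r+2}\le 1-\frac1n,
\end{equation}
so that $h\le h_n$.

If $X\notin P$ has $d$ neighbors in $P$, then $X$ has exactly $r-d$ uncovered faces. Write these neighbors as $X-x_i+y_i$. Since no two of them are adjacent,
\begin{equation}\label{eq:distinct}
x_1,\dots,x_d,y_1,\dots,y_d\text{ are all distinct.}
\end{equation}

\subsection{Counting stable sets}
For $A\subseteq V$, let $i(A)$ be the number of stable subsets of $A$, and let $\alpha(A)$ be their largest size. Put $c:=\log(4/3)>0.415$. The next bound follows from a theorem of Zykov \cite{Zykov}; see \cite{GM} for related bounds on regular graphs. We include a direct proof.

\begin{lemma}\label{lem:zykov}
$\log i(A)\le(1-c)|A|+c\,\alpha(A)$.
\end{lemma}

\begin{proof}
We show that $i(A)\le b:=(3/2)^{|A|}(4/3)^{\alpha(A)}$ by induction, the case $A=\emptyset$ being clear. Let $X\in A$. If $X$ has no neighbor in $A$, then $i(A)=2i(A-X)\le2\cdot\frac23\cdot\frac34b=b$. Otherwise
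$$i(A)=i(A-X)+i\big((A-X)\setminus N(X)\big)\le\tfrac23b+\tfrac49\cdot\tfrac34b=b.\qedhere$$
\end{proof}

\section{A procedure for encoding vertex sets}\label{s:procedure}

From now on $n$ is sufficiently large, $2n/5\le r\le n/2$, and $\eps:=10^{-5}$.

\subsection{The procedure}
We use the procedure of Kleitman and Winston \cite{KW}, much as in \cite{ABMS,BPP}, but we start it from a given set $R$ instead of $V$. The input is a pair of sets $R,K\subseteq V$. Begin with $A=R$ and $S=\emptyset$. While the induced graph $J[A]$ has a vertex of degree at least $\eps r$, let $X$ be its lexicographically first vertex of maximum degree, and do the following.
\begin{itemize}
\item If $X\in K$, add $X$ to $S$, and delete $X$ and $N(X)$ from $A$.
\item If $X\notin K$, delete $X$ from $A$.
\end{itemize}
The output $(S,A)$ satisfies
\begin{equation}\label{eq:invariant}
S\subseteq K\cap R\subseteq S\cup N(S)\cup A,
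\end{equation}
and all degrees in $J[A]$ are less than $\eps r$. Replacing $K$ by $S$ does not change the run, so $R$ and $S$ determine $A$.

\subsection{Analysis}
The set $S$ is cheap to describe when the doubtful vertices of $R$ draw their faces from a small collection.

\begin{definition}
Let $u>0$. The pair $(R,K)$ is \emph{$u$-confined} if there is a collection $\YY$ of at most $ru$ sets of size $r-1$ such that every $X\in R$ either has at least $r/2$ faces in $\YY$, or lies in $K$ and has no neighbor in $K$.
\end{definition}

\begin{lemma}\label{lem:kw}
Put $s(u):=1+u\log^2n/n$. If $(R,K)$ is $u$-confined, then $|S|\le s(u)$. For fixed $R$ and $u$, at most $n^{5s(u)}$ sets $S$ arise from $u$-confined pairs $(R,K)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices of $R$ with at least $r/2$ faces in $\YY$. Each member of $\YY$ is a face of at most $n$ vertices, so $|B|\le2nu$. Any vertex of $R$ with a neighbor in $K$ lies in $B$.

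At some moment of the run, put $b:=|A\cap B|$, and let $d_F$ be the number of vertices of $A\cap B$ with the face $F\in\YY$. Then $br/2\le\sum d_F\le br$. By the Cauchy--Schwarz inequality, the sum of the degrees in $J[A\cap B]$ is at least
$$\sum_{F\in\YY}d_F(d_F-1)\ge\frac{(br/2)^2}{ru}-br.$$
So while $b\ge8u$, the maximum degree of $J[A]$ is at least $rb/(8u)$, and each addition to $S$ multiplies $b$ by at most $e^{-r/(8u)}$. There are at most $1+(8u/r)\ln n$ such additions. Each later addition decreases $b$ by at least $\eps r$, so there are at most $8u/(\eps r)$ of those. Hence $|S|\le s(u)$.

Every edge of $J[R]$ has an end in $B$. So $J[R]$ has at most $n^2|B|\le2n^4s(u)$ vertices that are not isolated, and $S$ consists of such vertices. By \eqref{eq:binom} there are at most $(2en^4)^{s(u)}\le n^{5s(u)}$ choices for $S$.
\end{proof}

\section{Approximating nearly perfect stable sets}\label{s:packings}

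\begin{proof}[Proof of Theorem~\ref{thm:packings}]
If $w\ge h$, one class suffices, so assume that $w<h$. To each stable set $P$ with $|P|\ge h-w$ we will assign a set $A^*\supseteq P$ with $|A^*\setminus P|\le20w$, using at most $2^{1000\delta w}$ different sets $A^*$. The classes are formed by the stable sets with the same $A^*$.

\smallskip\noindent\emph{Choosing the layers.}
For $H\subseteq[n]$ and $0\le j\le r$, let $L_j:=\{X\in V\mid|X\cap H|=j\}$, and put $L_{-1}:=\emptyset$. Call $X\in L_j\setminus P$ \emph{exceptional} if it has at least $r/2$ neighbors in $P$, but fewer than $r/16$ in $P\cap L_{j-1}$.

Suppose that $H$ is uniformly random. A neighbor $X-x+y$ of $X$ is in the layer below that of $X$ exactly when $x\in H$ and $y\notin H$. This has probability $1/4$, and by \eqref{eq:distinct} these events are independent for the neighbors in $P$. By the Chernoff bound, $X$ is exceptional with probability at most $e^{-r/64}\le2^{-\delta n}$. So we may fix an $H$ for which at most $w$ vertices are exceptional.

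Let $\YY$ consist of the sets left uncovered by $P$ and the faces of the exceptional vertices. Then $|\YY|\le2rw$. Let $\YY_j$ be the set of members of $\YY$ that are a face of a vertex of $L_j$. We have arranged that
\begin{equation}\label{eq:layer}
\text{each $X\in L_j\setminus P$ has at least $r/16$ neighbors in $P\cap L_{j-1}$, or at least $r/2$ faces in $\YY_j$.}
\end{equation}
Put $u_j:=\lfloor|\YY_j|/r\rfloor+1$. The vertices with a given face lie in at most two layers, so
$$\sum_ju_j\le4w+n\le5w.$$

\smallskip\noindent\emph{Sweeping through the layers.}
Starting from $A_{-1}:=\emptyset$ and $u_{-1}:=0$, we construct sets $A_j$ with
$$P\cap L_j\subseteq A_j\subseteq L_j\qquad\text{and}\qquad|A_j\setminus P|\le4u_j.$$
Given $A_{j-1}$, begin with $T_j=\emptyset$. As long as some $X\in P\cap L_j$ has at least $r/16$ neighbors in $A_{j-1}\setminus N(T_j)$, add $X$ to $T_j$. These neighbors are outside $P$, so in the end $|T_j|\le64u_{j-1}/r$. Define
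$$R_j:=\{X\in L_j\mid X\text{ has fewer than $r/16$ neighbors in }A_{j-1}\setminus N(T_j)\}.$$
By construction $P\cap L_j\subseteq R_j$. Also $P\cap L_{j-1}\subseteq A_{j-1}\setminus N(T_j)$, so by \eqref{eq:layer} each vertex of $R_j\setminus P$ has at least $r/2$ faces in $\YY_j$. Thus $(R_j,P)$ is $u_j$-confined.

Let $(S_j,A)$ be the output of the procedure on $(R_j,P)$, and put $A_j:=S_j\cup A$. As $P$ is stable, \eqref{eq:invariant} gives $S_j\subseteq P\cap L_j\subseteq A_j$. Each vertex of $A\setminus P$ has at least $r/2-\eps r\ge r/4$ faces in $\YY_j$ that it shares with no other vertex of $A$. Hence $|A_j\setminus P|\le4|\YY_j|/r\le4u_j$, as required.

The set $A^*:=\bigcup_jA_j$ contains $P$, and $|A^*\setminus P|\le20w$.

\smallskip\noindent\emph{Counting.}
The set $A^*$ is determined by $H$, by $T:=\bigcup_jT_j$, and by $S_0,\dots,S_r$. Indeed, $A_{j-1}$ and $T_j=T\cap L_j$ determine $R_j$, and then $S_j$ determines $A_j$.

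There are $2^{O(n^2)}=2^{o(w)}$ choices for $H$ and the integers $u_j$. Since $|T|\le320w/r\le800w/n$, the number of choices for $T$ is by \eqref{eq:binom} at most
$$\big(n2^{\delta n}\big)^{800w/n}=2^{(800\delta+o(1))w}.$$
Given these data, Lemma~\ref{lem:kw} shows that $S_0,\dots,S_r$ can be chosen one after another in at most $\prod_jn^{5s(u_j)}=2^{o(w)}$ ways. The total is less than $2^{1000\delta w}$.
\end{proof}

\section{An upper bound on the number of matroids}\label{s:bound}

We fix $\delta:=10^{-11}$. We have made no attempt to optimize this value.

\subsection{Shortening a description}

\begin{definition}
Let $\MM$ be a family of matroids of rank $r$ on $[n]$. A \emph{$\kappa$-partition} of $\MM$ is a partition into at most $2^\kappa$ parts, together with a set $A\subseteq V$ for each part, its \emph{container}, such that
\begin{enumerate}
\item the matroids in the part all have the same non-bases outside $A$;
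\item $|A|\le h+\kappa$; and
\item the part has at most $i(A)$ members.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:zykov}, each container of a $\kappa$-partition satisfies
\begin{equation}\label{eq:part}
\log i(A)\le h+\kappa-c\,(h-\alpha(A)).
\end{equation}

\begin{lemma}\label{lem:halve}
Let $2^{(1-\delta)n}\le\kappa\le2^n$. Let $\MM$ be a family of typical matroids of rank $r$ on $[n]$ that has a $\kappa$-partition, and suppose that $\log|\MM|\ge h-100\kappa$. Then some $\MM'\subseteq\MM$ with $|\MM'|\ge|\MM|/2$ has a $(\kappa/2)$-partition.
\end{lemma}

\begin{proof}
Put $w:=300\kappa$ and $u:=22w$. We discard at most half of the matroids, and give each of the others a short label.

\smallskip\noindent\emph{Step 1: a guiding stable set.}
By \eqref{eq:part}, the parts whose container has $\alpha(A)<h-w$ hold at most $2^{h+2\kappa-cw}\le2^{h-118\kappa}\le|\MM|/4$ matroids in total. Discard them.

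Fix one representative of each class in Theorem~\ref{thm:packings}. There are at most $2^{1000\delta w}\le2^{\kappa/10}$ representatives. Each remaining container $A$ includes a stable set of size at least $h-w$. So for each remaining part we can fix a representative $P_0$ with
$$|P_0|\ge h-w\qquad\text{and}\qquad|P_0\setminus A|\le20w.$$

\smallskip\noindent\emph{Step 2: non-bases with many neighbors in $P_0$.}
Let $M$ be a matroid in such a part, and let $K$ be its set of non-bases. Begin with $T=\emptyset$. As long as $|P_0\cap N(T)|<21w$ and some $X\in K$ has at least $\eps r$ neighbors in $P_0\setminus N(T)$, add $X$ to $T$. In the end,
$$|T|\le1+\frac{21w}{\eps r}\le\sigma:=\frac{53w}{\eps n}.$$
By Lemma~\ref{lem:cover}, $K\cap N(T)$ is determined by $T$ and a set $\ZZ\subseteq2^{[n]}\times\{0,\dots,n\}$ of size at most $2\sigma$. We have $2^{(1-\delta)n}/n\le\sigma\le2^n$. So by \eqref{eq:binom}, the logarithm of the number of possible pairs $(T,\ZZ)$ is at most
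$$3\sigma\big(\delta n+O(\log n)\big)=\big(159\delta/\eps+o(1)\big)w\le\kappa/10.$$

Suppose that $|P_0\cap N(T)|\ge21w$. Then $|A\cap N(T)|\ge w$. The matroid $M$ is determined by its part, by $(T,\ZZ)$, and by its non-bases in $A\setminus N(T)$. So the number of such matroids is at most
$$2^{\kappa}\cdot2^{\kappa/10}\cdot2^{h+\kappa-w}\le|\MM|/4.$$
Discard these as well, and let $\MM'$ be the family that remains.

For $M\in\MM'$, put $P:=P_0\setminus N(T)$, so that $h-|P|\le u$. Let $R$ be the set of vertices outside $P$ that have fewer than $\eps r$ neighbors in $P$. The construction of $T$ stopped for lack of a suitable $X$, so
$$K\subseteq P\cup R.$$
At most $ru$ sets are left uncovered by $P$, and each vertex of $R$ has at least $r/2$ uncovered faces. In particular $|R|\le2nu$.

\smallskip\noindent\emph{Step 3: short circuits and cocircuits.}
Call a circuit \emph{short} if it has at most $r-\sqrt n$ elements, and a cocircuit \emph{short} if it has at most $n-r-\sqrt n$ elements.

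A non-basis that is adjacent to another non-basis either lies in $R$, or lies in $P$ and has a neighbor in $R$. So there are at most $|R|(1+\eps r)\le n^2u$ such non-bases. By Lemma~\ref{lem:short}, each short circuit $C$ lies in at least $n^4$ non-bases of rank $r-1$. Each of these contains no other circuit, and has a neighbor that contains $C$ too. Hence $M$ has at most $u/n^2$ short circuits. Complementation maps the non-bases of $M$ to those of $M^*$ and preserves adjacency, so the same bound holds for short cocircuits. The short circuits and cocircuits can therefore be listed in $2^{O(u/n)}=2^{o(\kappa)}$ ways.

Let $R'$ be the set of vertices of $R$ that contain no short circuit and meet every short cocircuit. Then $R\setminus R'\subseteq K$. The pattern at a non-basis $X\in R'$ is empty, or has the form
\begin{equation}\label{eq:pattern}
C\times D\qquad\text{with }|C|>r-\sqrt n\text{ and }|D|>n-r-\sqrt n.
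\end{equation}
For a given $X$ there are at most $n^{3\sqrt n}$ such patterns, counting the empty one. Any two of them differ in at least $r-\sqrt n$ pairs, since one has a nonempty row or column that is empty in the other.

\smallskip\noindent\emph{Step 4: the new partition.}
The pair $(R',K)$ is $u$-confined. Let $(S,A')$ be the output of the procedure on this pair. The \emph{label} of $M$ consists of $P_0$, $T$, the short circuits, the short cocircuits, $S$, and the patterns at the members of $S$. The first four items determine $P$, $R$ and $R'$. Given these, Lemma~\ref{lem:kw} leaves at most $n^{(5+3\sqrt n)s(u)}=2^{o(\kappa)}$ choices for the last two. So there are at most
$$2^{\kappa/10+\kappa/10+o(\kappa)}\le2^{\kappa/2}$$
labels. We partition $\MM'$ by label, and take $P\cup A'$ as the container. It is determined by the label. We check the three conditions.

(1) A vertex outside $P\cup R$ is a basis, and a vertex of $R\setminus R'$ or $S$ is a non-basis. The patterns determine $K\cap N(S)$. By \eqref{eq:invariant}, all other vertices of $R'\setminus A'$ are bases.

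(2) Each vertex of $A'$ has fewer than $2\eps r$ neighbors in $P\cup A'$. So it has at least $(1-2\eps)r$ faces that are left uncovered by $P$ and are shared with no other vertex of $A'$. Thus $(1-2\eps)|A'|\le h-|P|\le u$, and
$$|P\cup A'|\le h+2\eps|A'|\le h+3\eps u\le h+\kappa/2.$$

(3) Let $I_1$ be a maximal stable subset of $K\cap A'$, and let $I_2:=(K\cap P)\setminus N(I_1)$. Then $I:=I_1\cup I_2$ is a stable subset of the container. It suffices to show that two matroids with the same label and the same $I$ are equal.

They have the same $I_1=I\cap A'$ and $I_2=I\cap P$. Let $X\in I_1$. By (1), their patterns at $X$ differ in fewer than $2\eps r$ pairs. Each of these patterns is empty or as in \eqref{eq:pattern}, so the two are equal. Hence the matroids agree on $I_1\cup N(I_1)$. Any other vertex of $A'$ is a basis in both, by the maximality of $I_1$. Any other vertex of $P$ is a non-basis exactly when it lies in $I_2$.
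\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At least half of the matroids on $[n]$ are typical, and duals of typical matroids are typical. So for some $r\le n/2$, the family $\MM_0$ of typical matroids of rank $r$ has at least $m_n/(2n+2)$ members. Since $\log|\MM_0|\le\binom nr$ and $\log m_n\ge a_n$, it follows from \eqref{eq:codes} that $r\ge2n/5$.

The partition of $\MM_0$ into singletons, with empty containers, is a $2^n$-partition. Apply Lemma~\ref{lem:halve} repeatedly, for as long as its hypotheses hold. After at most $n$ applications we reach a family $\MM$ with a $\kappa$-partition such that, writing $\mu:=\log|\MM|$,
$$\kappa<2^{(1-\delta)n}\qquad\text{or}\qquad100\kappa<h-\mu.$$
Moreover, $\log m_n\le\mu+2n$. Put $a:=\alpha(V)$. Summing \eqref{eq:part} over the parts gives
$$c\,(h-a)\le h-\mu+2\kappa.$$
In the first case, this yields $\mu\le h-\frac25(h-a)+2\cdot2^{(1-\delta)n}$. In the second case it yields $c\,(h-a)\le1.02\,(h-\mu)$, and so $\mu\le h-\frac25(h-a)$. In both cases
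$$\log m_n\le\tfrac35h+\tfrac25a+O\big(2^{(1-\delta)n}\big).$$
The theorem follows because $h\le h_n$ and $a\le a_n$.
\end{proof}

\subsection{Divisibility and Steiner systems}
The first half of the next proof is a quantitative form of the usual divisibility conditions for designs.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
(1) The number $k:=n-r+1=\lceil n/2\rceil+1$ has a prime factor $p\le\sqrt n$. Let $P$ be a stable set of $J(n,r)$, and let $Z$ be an $(r-p)$-set. The number of $(r-1)$-sets that contain $Z$ is
$$\binom{k+p-1}{p-1}=\prod_{j=1}^{p-1}\frac{k+j}{j}\equiv1\pmod p.$$
A member of $P$ that contains $Z$ has exactly $p$ faces that contain $Z$. So $Z$ lies in some uncovered set. As this holds for every $Z$,
$$r(h_n-|P|)\ge\binom n{r-p}\Big/\binom{r-1}{p-1}\ge\binom nr n^{-2p}=2^{n-o(n)}.$$
By \eqref{eq:mono} and complementation, the stable sets of $J(n,r')$ with $r'\notin\{r,n-r\}$ have size at most $(1-1/n)h_n$. Hence $h_n-a_n\ge2^{n-o(n)}$, and Theorem~\ref{thm:main} gives $\log m_n<h_n$.

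(2) The Steiner system is a stable set $P$ of size $h_n$, and every other vertex has exactly $r$ neighbors in $P$. Let $Q$ be a maximal set of vertices outside $P$ whose pairwise distances are at least $3$. A ball of radius $2$ has at most $n^4/8$ vertices, so $|Q|\ge2^n/n^5$. The graph $J[P\cup Q]$ consists of $|Q|$ disjoint stars with $r$ leaves each, and isolated vertices. Therefore
$$\log m_n\ge\log i(P\cup Q)=h_n+|Q|\log(1+2^{-r})\ge h_n+2^{n/2}/n^5.\qedhere$$
\end{proof}

\section{Further directions}

\subsection{The leading term}
We would like to give $a_n$ the full weight in Theorem~\ref{thm:main}.

\begin{conjecture}
$\log m_n=(1+o(1))a_n$.
\end{conjecture}

Apart from rounding $c$ down to $2/5$, our loss comes from Lemma~\ref{lem:zykov}. That lemma is tight for a container that induces a matching, where each edge contributes $\log3$ to $\log i(A)$ but only $1$ to $\alpha(A)$. We do not know how to show that such containers are no better than stable ones.

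\subsection{The error term}
Theorem~\ref{thm:prime} suggests that Theorem~\ref{thm:main} holds with the error term $2^{n/2+o(n)}$. At that scale, naming a vertex with $r$ neighbors in the guiding stable set costs about as many bits as it saves. A proof would have to balance these two amounts exactly, whereas we use a large margin between them.

\end{document}
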